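\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Functorial destackification away from a set of primes}
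\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a set of primes of density less than $1/2$, for instance a finite
set, which does not contain both $2$ and $3$. We show that every smooth tame
stack has a functorial destackification in which roots of order divisible by
$p\in P$ are taken only above points whose stabilizer already has order
divisible by~$p$. This strengthens the theorem of Bergh--Rydh and its refinement
by Kresch, which concerns a single prime. Both conditions on $P$ are sharp. On
the way, we prove that ordinary blow-ups with smooth centers suffice to make a
smooth tame stack toroidal.
\end{abstract}

\maketitle

\section{Introduction}

A destackification of a smooth tame stack $X$ is a sequence of blow-ups and root
stacks, with smooth centers, after which the coarse space is smooth. Bergh
\cite{Ber} constructed functorial destackifications when the stabilizers are
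diagonalizable, and Bergh--Rydh \cite[Theorem~B]{BR} did so in general. Root
stacks cannot be dispensed with (see \cite[Example~4.3]{Ber} and \cite{KT}),
but they bring new primes into the orders of the stabilizers. If such a prime is
a residue characteristic, the process leaves the category of Deligne--Mumford
stacks.

It is therefore natural to ask which primes can be avoided. The best result in
this direction is due to Kresch \cite{Kre} (see also \cite[Remark~1.1]{BR}):
\emph{one} prime $p$ can be avoided, provided that it divides the order of no
stabilizer. This takes care of Deligne--Mumford stacks over a field. For an
arithmetic base one has to avoid several primes at once, and ideally one would
use no new primes at all. We show that this last hope is false, already for
$[\A^2/\mu_5]$, and we determine exactly which sets of density less than $1/2$
can be avoided.

\subsection*{Main results}
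Our terminology is that of \cite[Section~3]{BR}. In particular, a \emph{standard
pair} $(X,D)$ over $S$ consists of a smooth stack $X$ of finite presentation
over $S$ and an ordered simple normal crossings divisor $D$. We call the pair
\emph{tame} if $X$ has finite inertia and linearly reductive stabilizers. A
\emph{destackification} is a smooth stacky blow-up sequence
\[
(Y,E)=(X_n,D_n)\to\dots\to(X_0,D_0)=(X,D)
\]
with nowhere dense centers, such that $(Y_\cs,E_\cs)$ is a standard pair and $Y$
has a rigidification $Y_\rig$ which is an iterated root stack of $Y_\cs$ in
$E_\cs$. By \emph{functorial} we mean compatible, up to empty blow-ups, with
every base change $S'\to S$ and with every smooth morphism $X'\to X$ which is
stabilizer preserving or a tame gerbe. The base $S$ is a quasi-compact algebraic
space.

Our first theorem sharpens the divisorialification theorem
\cite[Theorem~A]{BR}. In \cite{Ber}, a toroidal structure is reached only with
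the help of root stacks. The torification theorems of \cite{AT,ATW} blow up
ideals whose zero loci need not be smooth.

\begin{theoremalpha}[Toroidalification]\label{TM:tor}
Every tame standard pair $(X,D)$ over $S$ admits a functorial smooth ordinary
blow-up sequence $(Y,E)\to(X,D)$ such that $Y$ has a rigidification and
$(Y_\rig,E_\rig)$ is toroidal. That is, it has charts of the form
$[\A^n/\Delta]\times\A^s$, where $\Delta\subset\Gm^n$ is finite and the divisor
consists of the coordinate hyperplanes of $\A^n$.
\end{theoremalpha}

The second theorem is our main result. It gives back \cite[Theorem~B]{BR} when
$P$ is empty, and implies Kresch's theorem when $P$ has one element.

\begin{theoremalpha}[Destackification away from $P$]\label{TM:main}
Let $P$ be a set of primes of lower Dirichlet density less than $1/2$ which does
not contain both $2$ and $3$. Then every tame standard pair $(X,D)$ over $S$
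admits a functorial destackification with the following property. If one of its
root stacks has order divisible by $p\in P$, then its center lies over the locus
in $X$ where $p$ divides the order of the stabilizer.

In particular, if the stabilizers of $X$ have order prime to $P$, then so do all
the root stacks and the stabilizers of all the $X_i$.
\end{theoremalpha}

On a tame Deligne--Mumford stack, the order of the stabilizer at a point is
prime to the characteristic of that point. Hence we obtain the following.

\begin{corollary}\label{C:DM}
Suppose that $S$ has only finitely many residue characteristics, and that $2$ or
$3$ is invertible on $S$. Then tame Deligne--Mumford standard pairs over $S$
can be functorially destackified within the category of tame Deligne--Mumford
stacks.
\end{corollary}

\subsection*{Small sets of primes}
For a set of primes $\Sigma$, a \emph{$\Sigma$-number} is a positive integer
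with all its prime factors in $\Sigma$. A \emph{$\Sigma$-destackification} is
one whose root orders are $\Sigma$-numbers. Our method also applies to many sets
$\Sigma$ which are too small for Theorem~\ref{TM:main}.

\begin{theoremalpha}\label{TM:chain}
Suppose that $\Sigma$ has a finite or infinite enumeration $q_1,q_2,\dots$ such
that $\FF_{q_i}^\times$ is generated by $-1,q_1,\dots,q_{i-1}$ for every $i$.
Then tame standard pairs over $S$ whose stabilizer orders are $\Sigma$-numbers
admit functorial $\Sigma$-destackifications.
\end{theoremalpha}

The idea of generating $\FF_q^\times$ by primes which have already been treated
is Kresch's. It does not give Theorem~\ref{TM:main}, even for finite $P$. If
$3\in P$, the enumeration has to begin with $2$ and a prime $q\notin P$ for
which $-1$ and $2$ generate $\FF_q^\times$. The existence of such a $q$ for
every finite $P$ is a form of Artin's conjecture on primitive roots. We get
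around this by moving a singularity back and forth between several primes.

\subsection*{Obstructions}
Fix an algebraically closed field. For a prime $q$ and $a\in\FF_q^\times$, let
$X_{q,a}$ be the standard pair formed by $[\A^2/\mu_q]$, with weights $(1,a)$,
and the two axes. Recall the tame symbol
$\partial_p(x,y)=(-1)^{\ord x\ord y}x^{\ord y}y^{-\ord x}\in\FF_p^\times$ of
$x,y\in\QQ^\times$, where $\ord=\ord_p$.

\begin{theoremalpha}\label{TM:obs}
Let $\Sigma\neq\emptyset$, and suppose that every $X_{q,a}$ with $q\in\Sigma$
has a $\Sigma$-destackification, functorial or not. Then
\begin{enumerate}
\item $\Sigma$ contains $2$ or $3$, and
\item the map $(\partial_p)_p\colon
\ZZ[\Sigma^{-1}]^\times\otimes\ZZ[\Sigma^{-1}]^\times\to
\bigoplus_{p\in\Sigma}\FF_p^\times$ is surjective.
\end{enumerate}
\end{theoremalpha}

Thus a set of density less than $1/2$ can be avoided \emph{if and only if} it
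does not contain both $2$ and $3$. The constant $1/2$ is optimal. Indeed, the
set $P$ of primes which are non-squares modulo $17$ has density $1/2$ and does
not contain $2$, but its complement violates (2), since $\partial_{17}$ then
takes only square values. Example~\ref{E:5} shows that Corollary~\ref{C:DM}
fails without the assumption on $2$ and $3$.

Theorems~\ref{TM:chain} and~\ref{TM:obs} also settle the case $|\Sigma|\le2$. We
do not know whether (1) and (2) are sufficient for an arbitrary set $\Sigma$.

There is a close analogy with the question of whether $\ZZ[\Sigma^{-1}]$ is
universal for $\mathrm{GE}_2$, which Hutchinson \cite{Hut} expresses through a
graph of unimodular rows. In that setting, the condition of
Theorem~\ref{TM:chain} occurs in the work of Morita \cite{Mor}, and the
exceptional role of $\ZZ/6\ZZ$ goes back to Dennis and Stein. Modular curves
were first related to blow-ups of orbifolds by Kresch--Tschinkel \cite{KT}.

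\subsection*{Outline}
Section~\ref{S:prel} collects facts on charts, fans and monomial ideals.
Theorem~\ref{TM:tor} is proved in Section~\ref{S:tor}. In Section~\ref{S:sub} we
resolve simplicial cones using a restricted set of primes, and in
Section~\ref{S:destack} we deduce Theorems~\ref{TM:main} and~\ref{TM:chain}.
Theorem~\ref{TM:obs} is proved in Section~\ref{S:obs}. The number theory needed
in Section~\ref{S:sub} is placed in Appendix~\ref{A:chains}.

\section{Preliminaries on stacks and fans}\label{S:prel}

\subsection{Divisorial orbifolds}\label{S:div}
Call a tame standard pair a \emph{divisorial orbifold} if the morphism
$X\to\mathrm{B}\Gm^n\times S$ given by the components $D^1,\dots,D^n$ of $D$ is
representable. Smooth stacky blow-ups preserve this property. By
\cite[Theorem~6.6 and Proposition~6.4]{BR}, a functorial smooth ordinary blow-up
sequence turns any tame standard pair into a gerbe $X\to X_\rig$ over a
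divisorial orbifold. Here $X_\rig$ is the coarse space of $X$ relative to
$\mathrm{B}\Gm^n\times S$.

A stacky blow-up sequence on $X_\rig$ pulls back to one on $X$ with the same
coarse spaces. The formation of $X_\rig$ commutes with base change, and a tame
gerbe $X'\to X$ induces an isomorphism $X'_\rig\to X_\rig$. A smooth stabilizer
preserving morphism is a pull-back of a smooth morphism of coarse spaces
\cite[\S2.2]{BR}, so it induces a morphism of the same kind on rigidifications.
It therefore suffices to prove Theorems~\ref{TM:tor}--\ref{TM:chain} for
divisorial orbifolds, functorially for base change and for smooth stabilizer
preserving morphisms.

\subsection{Charts}
Let $(X,D)$ be a divisorial orbifold. By \cite[Proposition~5.3]{Ber} or
\cite[Theorem~4.1]{BR}, it is covered, fppf-locally on $S$, by \emph{charts}.
These are \'etale stabilizer preserving morphisms
\[
X\longleftarrow W\longrightarrow
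\bigl[\Spec\sO_S[(x_i)_{i\in I},\,y_1,\dots,y_r,\,z_1,\dots,z_s]/\Delta\bigr]
\]
with a point of $W$, the center, over the origin. The group $\Delta$ is
diagonalizable with finite character group $A$. The components of $D$ meeting
$W$ are $D^i=\{x_i=0\}$ for $i\in I$, and the weights $a_i$ of the $x_i$
generate $A$. The weights $c_j$ of the $y_j$ are non-zero, and the $z_k$ are
invariant. We put $D^J=\bigcap_{i\in J}D^i$.

At any point of the chart, the character group of the stabilizer is the quotient
of $A$ by the weights of the coordinates which are invertible there. The images
of the $a_i$ and the non-zero images of the $c_j$ are intrinsic, since they can
be read off from the line bundles $\sO(-D^i)$ and the class of the cotangent
complex. The number of $j$ for which $c_j$ has non-zero image is Bergh's
\emph{toroidal index}. It is upper semi-continuous, and it vanishes identically
precisely when the pair is toroidal. All these data are preserved by base change
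and by smooth stabilizer preserving morphisms.

\subsection{Fans}
All fans are finite and simplicial, and rational with respect to a lattice~$N$.
The \emph{multiplicity} of a cone $\sigma$ is the index in $N\cap\QQ\sigma$ of
the lattice spanned by its primitive generators. The cone is \emph{regular} if
$\mult\sigma=1$. It is \emph{isolated} if it is not regular but all its proper
faces are. ``Interior'' always refers to the relative interior.

\begin{lemma}\label{L:term}
Starting from a fan, repeatedly choose an isolated cone $\tau$ and perform star
subdivisions at interior points of $\tau$ which divide $\tau$ into regular
cones. This process ends with a regular fan. After each round, every
multiplicity divides a multiplicity of the original fan.
\end{lemma}
\begin{proof}
A maximal cone $\sigma$ containing $\tau$ is replaced by finitely many cones of
multiplicity $\mult\sigma/\mult\tau$, and the other maximal cones are unchanged.
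A fan without isolated cones is regular.
\end{proof}

A \emph{marked fan} has a non-zero vector $b_\rho\in N$ on each ray $\rho$. It
defines a smooth toric stack. Blowing up the stratum of a cone $\kappa$ amounts
to the star subdivision with new mark $\sum_{\rho\subset\kappa}b_\rho$, and an
$n$th root stack multiplies one mark by $n$ \cite[Section~3]{Ber}. We call these
operations on marked fans \emph{blow-ups} and \emph{roots}.

\subsection{Monomial ideals}
A \emph{monomial ideal} $\fa$ on a finite simplicial complex assigns to each
simplex $\kappa$ a non-zero monomial ideal $\fa_\kappa$ in variables
$(x_\rho)_{\rho\in\kappa}$. We require that the ideal of a face is obtained by
setting the other variables equal to $1$. A simplex $\kappa$ is
\emph{permissible} if $\fa_\kappa\neq(1)$. The \emph{blow-up} of such a simplex
is the stellar subdivision at $\kappa$, equipped with the following ideal. A
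generator $\prod x_\rho^{\alpha_\rho}$ keeps its exponents at the old vertices
and gets the exponent $\sum_{\rho\in\kappa}\alpha_\rho-1$ at the new one. We
allow $\kappa$ to be a vertex.

\begin{lemma}[Order reduction]\label{L:order}
Every monomial ideal becomes the unit ideal after finitely many blow-ups of
permissible simplices.
\end{lemma}
\begin{proof}
The complex defines an open toric subvariety of an affine space over~$\QQ$. The
statement is resolution of the marked monomial ideal $(\fa,1)$ on this variety
by blow-ups of orbit closures \cite[Theorem~8.5]{BM}.
\end{proof}

\section{Toroidalification}\label{S:tor}

In this section we prove Theorem~\ref{TM:tor} by principalizing a sum of torific
ideals in the sense of Abramovich--de Jong \cite{AdJ}. We order the subsets of a
finite ordered set by declaring $J<J'$ when the largest element of the symmetric
difference lies in $J'$. This order refines inclusion and is respected by order
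preserving injections.

We begin with some universal choices. For each finite ordered set $J$ and each
monomial ideal $\fa$ on the simplex $J$, taken up to isomorphism, we choose a
sequence $B(J,\fa)$ of blow-ups by induction on $|J|$. First perform
$B(J',\fa_{J'})$ for all proper subsets $J'\subset J$, in increasing order. Then
let $B(J,\fa)$ be any sequence which completes the order reduction
(Lemma~\ref{L:order}). By induction, the preliminary steps are permissible and
leave the unit ideal on every proper face of $J$. Hence no center of $B(J,\fa)$
lies in a proper face.

\begin{proof}[Proof of Theorem~\ref{TM:tor}]
Let $(X,D)$ be a divisorial orbifold with maximal toroidal index $r>0$. It
suffices to lower this maximum functorially.

On a chart centered at a point of index $r$, let $\fa$ be the ideal generated by
the monomials in the $x_i$ whose weight is one of $c_1,\dots,c_r$. It is
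non-zero, as the $a_i$ generate the finite group $A$. Put
\[
\sI=(y_1,\dots,y_r)+\fa .
\]
The zero set of $\sI$ is the locus of index $r$. Let $\pi$ be the map to the
coarse space, and let $L_j$ be the line bundle whose sections are the functions
of weight $c_j$. Then $\sI$ is the sum of the images of the maps
$\pi^*\pi_*L_j\otimes L_j^{-1}\to\sO$. By tameness, two line bundles with the
same character at a point are isomorphic near that point, locally on the coarse
space. So $\sI$ does not depend on the chart. Extending by the unit ideal, we
obtain an ideal $\sI$ on $X$, whose formation is functorial.

For a set $J$ of labels of $D$ and a point of $V(\sI)\cap D^J$, the ideal
$\fa_J$ is generated by the monomials in $(x_i)_{i\in J}$ whose weight is
congruent to some $c_j$ modulo the $a_i$ with $i\notin J$. It is thus intrinsic
and locally constant. Let $Z(J,\mathfrak b)\subset V(\sI)\cap D^J$ be the open
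and closed locus where $\fa_J=\mathfrak b$. Only finitely many of these loci are
non-empty.

Run through the pairs $(J,\mathfrak b)$, ordered first by $J$ and then by a
fixed order on the monomial ideals in $|J|$ variables. For each center $\kappa$
of $B(J,\mathfrak b)$ in turn, do the following. Each vertex of $\kappa$ is an
element of $J$ or was created by an earlier step, so it labels a component of
the current divisor. Let $D^\kappa$ be the intersection of these components. It
lies over $D^J$, because $\kappa$ lies in no proper face of $J$. Blow up the
open and closed part of $V(\sI')\cap D^\kappa$ lying over $Z(J,\mathfrak b)$.
Here $\sI'$ is the current transform of $\sI$, obtained at each step by pulling
back and dividing once by the exceptional divisor.

Consider this process over a chart. We claim that $V(\sI')$ stays in the strict
transform of $\{y=0\}$, and that $\sI'=(y'_1,\dots,y'_r)+\fa'$ near this strict
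transform. Here $y'_j$ defines the strict transform of $\{y_j=0\}$, and $\fa'$
is the transform of $\fa$ under the steps of the sequences $B(J,\fa_J)$,
$J\subset I$, performed so far. Indeed, if this holds at some stage, then the
next center is either empty over the chart or equal to
$\{y'=0,\ x'_\rho=0\text{ for }\rho\in\kappa\}$ with $\kappa$ permissible. After
the blow-up, $\sI'$ is the unit ideal on the $y'_j$-charts and has the asserted
form on the $x'_\rho$-charts. In particular, all centers are smooth and have
normal crossings with the divisor.

At the end $\fa'=(1)$. The only coordinates which can contribute to the toroidal
index are still the $y_j'$. So a point of index $r$ would lie on $\{y'=0\}$. At
such a point, the transform of some monomial of weight $c_j$ is a unit. It has
the same weight as $y'_j$, since both have been divided by the same exceptional
monomial. Hence $y'_j$ has weight zero at the point, and the index is everywhere
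less than $r$.

The centers are defined by functorial data, and inserting empty divisors does
not affect the order in which they are taken. The construction is therefore
functorial.
\end{proof}

\section{Restricted subdivisions}\label{S:sub}

Fix a set of primes $\Sigma$. A \emph{$\Sigma$-unit} is a quotient of two
$\Sigma$-numbers. In this section we consider cones whose multiplicity is a
$\Sigma$-number, that is, cones generated by part of a basis of
$N[\Sigma^{-1}]$. A \emph{$\Sigma$-subdivision} is a sequence of star
subdivisions at vectors $\sum u_iv_i$, where the $v_i$ are the primitive
generators of a cone and the $u_i$ are $\Sigma$-units. It preserves our class of
cones, and the notion depends only on $N[\Sigma^{-1}]$. A
\emph{$\Sigma$-resolution} of a fan is a $\Sigma$-subdivision which ends in a
regular fan and leaves the regular cones of the original fan intact.

\begin{definition}
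A prime $p\in\Sigma$ is \emph{$d$-good} if every isolated cone of multiplicity
$p$ and dimension at most $d$ has a $\Sigma$-resolution. The set $\Sigma$ is
\emph{sufficient} if all its elements are $d$-good for all $d$.
\end{definition}

For an isolated cone, we may assume that it spans $N_\QQ$. We write
$v_1,\dots,v_d$ for its primitive generators and $L$ for the lattice they span.
If the multiplicity is $p$, then $N=L+\ZZ\,z/p$, where $z=\sum a_iv_i$ and all
$a_i$ are prime to $p$. We may multiply $z$ by any integer prime to $p$.

\begin{lemma}\label{L:product}
Let $n$ be a product of $d$-good primes. A fan of dimension at most $d$ whose
multiplicities divide $n$ has a $\Sigma$-resolution.
\end{lemma}
\begin{proof}
We use induction on $n$. By Lemma~\ref{L:term} it suffices to treat an isolated
cone. Choose $L\subset N'\subset N$ with $[N':L]=p$ prime. The cone is isolated
for $N'$, so it has a $\Sigma$-resolution for $N'$. The multiplicities of the
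resulting fan with respect to $N$ divide $n/p$, and the induction hypothesis
applies.
\end{proof}

The next lemma builds on the two observations underlying \cite{Kre}.

\begin{lemma}\label{L:step}
Let $p\in\Sigma$, and let $H\subset\FF_p^\times$ be generated by the $d$-good
primes other than $p$. If $\FF_p^\times=\pm H$, then $p$ is $d$-good. In
particular, $2$ and $3$ are $d$-good whenever they belong to $\Sigma$.
\end{lemma}
\begin{proof}
Call a product of $d$-good primes other than $p$ a good number. By
Lemma~\ref{L:product}, it suffices to subdivide an isolated cone of
multiplicity $p$ at interior points so that all multiplicities become good
numbers.

Suppose first that all $a_i$ lie in one coset of $H$. After rescaling $z$ there
are good numbers $u_i\equiv a_i \pmod p$. Subdivide at $\frac1p\sum u_iv_i\in N$.
The maximal cone omitting $v_i$ has multiplicity dividing $u_i$.

Otherwise $-1\notin H$, and the sets $I_\pm=\{i: a_i\in\pm H\}$ are both
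non-empty. As $H$ is not stable under adding $1$, there is $h\in H$ with
$1+h\in-H$. Choose good numbers $u_i$ with $a_i\equiv u_i$ for $i\in I_+$ and
$a_i\equiv(1+h)u_i$ for $i\in I_-$. Subdivide at $m=\sum u_iv_i$. Modulo $pL$ we
have
\[
z\equiv m+h\sum_{j\in I_-}u_jv_j,\qquad
-z\equiv-(1+h)m+h\sum_{j\in I_+}u_jv_j,
\]
and all the coefficients lie in $H$. So there are vectors $y_\pm\in pN$ which
are combinations of $m$ and the $v_j$, $j\in I_\pm$, with good numbers as
coefficients. Subdivide at both. The maximal cone omitting $v_i$ contains
exactly one of $y_\pm$, and its generators $m$ and $(v_j)_{j\ne i}$ span a
lattice of index $pu_i$ in $N$. Exchanging one of them for $y_\pm/p$ makes the
index a good number.
\end{proof}

A repeated weight allows us to lower the dimension. The construction in the
following proof is the classical simplicial wedge.

\begin{lemma}\label{L:wedge}
Let $d\ge3$, and suppose that all primes in $\Sigma$ are $(d-1)$-good. Let
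$w_1,\dots,w_d$ be linearly independent, and let
\[
N=\textstyle\sum\ZZ w_i+\ZZ\,\frac1n\sum c_iw_i,
\]
where $n$ is a $\Sigma$-number, all $c_i$ are prime to $n$, and $c_1=c_2$. Then
$\tau=\langle w_1,\dots,w_d\rangle$ can be made regular by a
$\Sigma$-subdivision at interior points.
\end{lemma}
\begin{proof}
We may assume $n>1$. Put $b=w_1+w_2$ and $\tau'=\langle b,w_3,\dots,w_d\rangle$.
Then $N=(N\cap\QQ\tau')\oplus\ZZ w_1$, the vector $b$ is primitive, and $\tau'$
is isolated of multiplicity $n$. By Lemma~\ref{L:product}, $\tau'$ has a
$\Sigma$-resolution.

For a fan $F$ occurring in this resolution, define $F^\sharp$ by replacing each
maximal cone $\langle b\rangle+\iota$ by $\langle w_1,w_2\rangle+\iota$, and
each maximal cone $\kappa$ not containing $b$ by the two cones
$\kappa+\langle w_1\rangle$ and $\kappa+\langle w_2\rangle$. Initially
$F^\sharp=\tau$. This operation commutes with star subdivision at a vector $x$.
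That is clear if the smallest cone of $F$ containing $x$ does not contain $b$.
Otherwise, the coefficient of $b$ in $x$ becomes the coefficient of both $w_1$
and $w_2$. Exchanging $b$ for $x$ then corresponds to exchanging either $w_1$ or
$w_2$ for $x$, and the remaining exchanges match one to one. We thus obtain a
$\Sigma$-subdivision of $\tau$ at interior points. If $F$ is regular, then so is
$F^\sharp$.
\end{proof}

\begin{theorem}\label{T:sufficient}
The set $\Sigma$ is sufficient in each of the following cases:
\begin{enumerate}
\item it has an enumeration as in Theorem~\ref{TM:chain};
\item it has upper Dirichlet density greater than $1/2$ and contains a prime
$\ell\in\{2,3\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Case (1) follows from Lemma~\ref{L:step}. In case (2) we use induction on $d$,
the case $d=1$ being vacuous. So let $d\ge2$, and assume that all primes in
$\Sigma$ are $(d-1)$-good. By Dirichlet's theorem, a cofinite subset of $\Sigma$
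meets more than half of the non-zero classes modulo any prime $q$, and hence
generates $\FF_q^\times$. By Lemma~\ref{L:step}, it is enough to show that all
but finitely many $p\in\Sigma$ are $d$-good.

Take $p$ as in Proposition~\ref{P:chain}, and a $d$-dimensional isolated cone of
multiplicity $p$, normalized so that $a_1=1$. The proposition provides pairwise
coprime $\Sigma$-numbers $u_2,\dots,u_{d-1}$, whose product $W$ is prime to
$\ell$, and $\Sigma$-numbers $n_0=p,n_1,\dots,n_k$ prime to $W$, such that
\begin{enumerate}
\item[(a)] $u_j\equiv a_j$ and $n_1\equiv a_d$ modulo $p$;
\item[(b)] $(n_{i-1}+n_{i+1})/n_i\in\ZZ[1/\ell]$ for $0<i<k$, and $n_k$ is a
power of $\ell$;
\item[(c)] $-1$ and the $n_i$ with $i$ odd are powers of $\ell$ modulo $W$.
\end{enumerate}
Put $y=v_1+\sum_{j=2}^{d-1}u_jv_j$, and define $m_0=v_d,m_1,\dots,m_k$ by
\begin{equation}\label{E:rec}
n_im_{i+1}=n_{i+1}m_i+y .
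\end{equation}
Subdivide successively at $m_1,\dots,m_k$. This is a $\Sigma$-subdivision at
interior points. Its maximal cones are $\langle m_k,v_1,\dots,v_{d-1}\rangle$
and
\[
\sigma_{i,s}=\langle m_i,m_{i+1},v_1,\dots,\widehat{v_s},\dots,v_{d-1}\rangle,
\qquad 0\le i<k,\quad 1\le s<d .
\]
By (a), the vectors $m_0,m_1,v_2,\dots,v_{d-1}$ form a basis of $N$. From
\eqref{E:rec} we get $m_{i-1}+m_{i+1}=\frac{n_{i-1}+n_{i+1}}{n_i}m_i$. By (b),
the vectors $m_i,m_{i+1},v_2,\dots,v_{d-1}$ thus form a basis of $N[1/\ell]$ for
every $i$. So the multiplicity of $\sigma_{i,1}$ is a power of $\ell$. The same
holds for $\langle m_k,v_1,\dots,v_{d-1}\rangle$, whose generators have
determinant $\pm n_k$ in the last of these bases.

For $s\ge2$, the module $N[1/\ell]$ is spanned by the generators of
$\sigma_{i,s}$ together with
\[
-v_s=\frac1{u_s}\Bigl(n_{i+1}m_i-n_im_{i+1}+v_1+\sum_{j\ne1,s}u_jv_j\Bigr).
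\]
The coefficients in the bracket are prime to $u_s$. By (c), one of the first two
is a power of $\ell$ modulo $u_s$. Multiplying the corresponding generator by
this power of $\ell$ makes its coefficient congruent to $1$, the coefficient
of~$v_1$. Hence Lemma~\ref{L:wedge} applies to $\sigma_{i,s}$, for a lattice
$N'$ with $N'[1/\ell]=N[1/\ell]$. It subdivides $\sigma_{i,s}$ at interior
points into cones whose multiplicities are powers of $\ell$.

Now all multiplicities are powers of $\ell$, and the boundary of the original
cone is intact. Since $\ell$ is $d$-good, Lemma~\ref{L:product} completes the
resolution.
\end{proof}

\section{Functorial destackification}\label{S:destack}

A step of a $\Sigma$-subdivision can be realized by roots followed by a blow-up.
However, a root stack modifies a whole divisor. As in \cite{Ber}, functoriality
forces us to take roots only of divisors lying over the singularity under
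consideration. The next proposition shows that this is enough.

\begin{proposition}\label{P:collar}
Let $\Sigma$ be sufficient. Let $\tau$ be an isolated marked cone whose marks
span a sublattice of $N$ of index a $\Sigma$-number. Call the rays of $\tau$
\emph{old} and all other rays \emph{new}. Then $\tau$ can be made regular by the
blow-up of $\tau$, followed by blow-ups of cones having a new ray and by roots
of new rays whose orders are $\Sigma$-numbers.
\end{proposition}
\begin{proof}
Under these operations the marks of each maximal cone remain a basis of
$N[\Sigma^{-1}]$. So each mark is a $\Sigma$-number times a primitive vector.
Write $b_i=m_iv_i$ for the old marks, and blow up $\tau$. From now on each cone
has the form $\beta+\iota$, where the \emph{old part} $\beta$ is a proper face
of $\tau$, hence regular, and $\iota$ is spanned by new rays.

Say that a ray $v_i$ of a cone $\sigma$ \emph{splits off} $\sigma$ if some
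$f\in N^\vee$ has $f(v_i)=1$ and vanishes on the other rays of $\sigma$. In that
case the following statements are immediate.
\begin{enumerate}
\item[(i)] The cone $\sigma$ has the same multiplicity as the facet opposite to
$v_i$. Hence $\sigma$ is not isolated.
\item[(ii)] The ray $v_i$ splits off every face containing it. A ray which
splits off the facet opposite to $v_i$ also splits off $\sigma$.
\item[(iii)] After a star subdivision in a face not containing $v_i$, the ray
$v_i$ splits off every piece of $\sigma$ containing it.
\end{enumerate}
Call a cone \emph{bad} if it has old rays but none of them splits off. We first
remove all bad cones, treating the possible old parts $\beta$ in order of
decreasing dimension.

Suppose that the faces before $\beta$ have been treated. Take a root of order
$\prod m_i$ of every new ray. Let $\mathcal F$ be the set of linear forms $f$
such that, for some $v_j\in\beta$,
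\[
m_jf\in N^\vee,\qquad f(b_j)=1,\qquad
f(b_i)=0\text{ for the other }v_i\in\beta .
\]
This set is non-empty as $\beta$ is regular, and its elements are integral on
all new marks. Let $\Lambda$ be the complex of cones $\iota$, spanned by new
rays, for which $\beta+\iota$ is in the fan. Let $\fa_\iota$ be generated by the
monomials $\prod_{\rho\subset\iota}x_\rho^{-f(b_\rho)}$, where $f\in\mathcal F$
and $f\le0$ on $\iota$. Given a face $\iota'$ of $\iota$, we may add to $f$ an
element of $N^\vee$ which vanishes on $\beta+\iota'$ and is very negative on the
other rays of $\iota$. It follows that $\fa$ is a monomial ideal on $\Lambda$. A
cone $\kappa\in\Lambda$ is permissible exactly when $\beta+\kappa$ is bad.

Apply Lemma~\ref{L:order}, realizing the blow-up of $\kappa\in\Lambda$ by the
blow-up of $\beta+\kappa$. On the new mark, each $f\in\mathcal F$ takes the
value $1+\sum_{\rho\subset\kappa}f(b_\rho)$. So the generators of the
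transformed ideal keep the form $\prod x_\rho^{-f(b_\rho)}$. At the end, some
$f\in\mathcal F$ vanishes on any given $\iota\in\Lambda$, and so no bad cone has
old part $\beta$.

To see that the earlier faces are not spoiled, we show that the following holds
throughout the order reduction.
\begin{quote}
$(*)$ If $\kappa$ is permissible and $\sigma\supset\beta+\kappa$, then every old
ray of $\sigma$ outside $\beta$ splits off $\sigma$.
\end{quote}
At the start, if the old part of $\sigma$ is larger than $\beta$, then some old
ray splits off $\sigma$. By (ii) it is not in $\beta$, since $\beta+\kappa$ is
bad. Passing to the opposite facet and using induction and (ii), we obtain
$(*)$. By $(*)$ and (iii), each old ray outside $\beta$ splits off each cone
which contains it and is created by the next blow-up. The surviving cones keep
their ideals, so $(*)$ persists. Moreover, every bad cone which is created has
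its old part contained in $\beta$, as required.

Once there are no bad cones, the isolated cones have only new rays, by (i). We
resolve them one at a time by Lemmas~\ref{L:term} and~\ref{L:product}. By (iii),
this creates no bad cones. Each star subdivision takes place at a combination of
new marks with $\Sigma$-units as coefficients. After clearing denominators, it
is obtained from roots of new rays and one blow-up.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{TM:main} and~\ref{TM:chain}]
By Section~\ref{S:div} and Theorem~\ref{TM:tor}, we may assume that $(X,D)$ is a
toroidal divisorial orbifold. These reductions involve no roots, and replace
stabilizers by subquotients.

A chart is now the product of an affine space and the toric stack of the
positive orthant in $\QQ^I$, marked by the standard basis. The lattice
$N\supset\ZZ^I$ is dual to the kernel of $\ZZ^I\to A$. For $J\subset I$, the
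lattice $N_J=N\cap\QQ^J$ is determined by the weights at any point of $D^J$. It
is therefore a functorial, locally constant invariant on $D^J$. The index
$[N_J:\ZZ^J]$ divides the order of the stabilizer at each such point.

An \emph{isolated type} is a pair $(J,M)$, where $J$ is a finite ordered set and
$M\supset\ZZ^J$ is a lattice in $\QQ^J$ for which the orthant is isolated. For
each isolated type, up to isomorphism, fix a sequence as in
Proposition~\ref{P:collar}. For Theorem~\ref{TM:chain} we use the given set
$\Sigma$, and only types for which $[M:\ZZ^J]$ is a $\Sigma$-number occur. For
Theorem~\ref{TM:main} we use the set
\[
\{p: p\notin P\text{ or }p\text{ divides }[M:\ZZ^J]\}.
\]
These sets are sufficient by Theorem~\ref{T:sufficient}.

Order the isolated types occurring on $X$ first by the set of labels $J$, as in
Section~\ref{S:tor}, and then by a fixed order on the lattices in $\QQ^{|J|}$.
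Let $(J,M)$ be the largest one, and let $Z\subset D^J$ be the open and closed
locus where $N_J=M$. Blow up $Z$, and carry out the rest of the sequence chosen
for $(J,M)$ on the divisors with the corresponding labels. Each center is
contained in a new divisor, and so lies over $Z$. Repeat this as long as some
isolated type occurs.

Cover $X$ by finitely many charts. Each round resolves an isolated cone in at
least one of the corresponding fans and leaves the remaining fans alone. So the
process ends, by Lemma~\ref{L:term}. Under a base change or a smooth stabilizer
preserving morphism, a round pulls back either to empty blow-ups or to the round
for the largest type on the source. So the process is functorial.

At the end, the lattice of each chart has the form
$\bigoplus_i\frac1{m_i}\ZZ$. The chart is then the product of an affine space
and the stacks $[\A^1/\mu_{m_i}]$, and the $x_i^{m_i}$ are coordinates on its
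coarse space. The integer $m_i$ is locally constant on $D^i$. For each $(i,m)$
with $m>1$, in lexicographic order, blow up the part of $D^i$ where $m_i=m$.
This only changes the labels, and makes each $m_i$ constant. The coarse pair is
now standard and the stack is an iterated root stack over it.

Finally, let $p\in P$ in Theorem~\ref{TM:main}. A round uses a root of order
divisible by $p$ only if $p$ divides the order of the stabilizer at all points
of $Z$. Only such a root can introduce $p$ into the order of a stabilizer. By
induction on the rounds, all these roots lie over the locus in the original
stack where $p$ divides the order of the stabilizer.
\end{proof}

\section{Obstructions on surfaces}\label{S:obs}

The pair $X_{q,a}$ is the toric stack of the quadrant $\langle e_1,e_2\rangle$
for the lattice $N=\ZZ^2+\ZZ\frac1q(1,a)$. Every two-dimensional cone of
multiplicity $q$ is of this form. Determinants are taken with respect to $N$.

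\begin{lemma}\label{L:surface}
If $X_{q,a}$ has a $\Sigma$-destackification and $q\in\Sigma$, then its cone has
a $\Sigma$-resolution.
\end{lemma}
\begin{proof}
To each stage we attach a marked subdivision of the quadrant with rays
$\rho_0,\dots,\rho_k$, irreducible components $C_0,\dots,C_k$ of the divisor,
and nodes $\xi_j\in C_{j-1}\cap C_j$. Near $\xi_j$ the pair will be the toric
stack of $\rho_{j-1}+\rho_j$. A blow-up with $\xi_j$ as an isolated point of its
center blows up this cone. Any other blow-up has no effect near $\xi_j$. Indeed,
a divisorial center through $\xi_j$ must be one of the two branches, since the
transform is a standard pair. A root stack multiplies the marks of those $C_j$
which are contained in its center. At the last stage the coarse space is smooth
at each $\xi_j$, so the fan is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:obs}]
(1) Identify $N$ with $\ZZ^2$, and primitive vectors up to sign with points of
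$\PP^1(\QQ)$. Let $\omega$ be a primitive third root of unity. Choose bijections
$\PP^1(\FF_2)\to\FF_3$ and $\PP^1(\FF_3)\to\FF_4$. Reduction modulo $2$ and $3$
then gives a map
\[
c\colon\PP^1(\QQ)\to\FF_3\times\FF_4=\ZZ[\omega]/(2\sqrt{-3}).
\]
If $\det(v,w)$ is prime to $6$, then $c(w)-c(v)$ is a unit. It is therefore the
class of a unique sixth root of unity $\zeta(v,w)$. If the three determinants
formed from $u,v,w$ are prime to $6$, then
\begin{equation}\label{E:cocycle}
\zeta(u,v)+\zeta(v,w)=\zeta(u,w),
\end{equation}
because the difference is divisible by $2\sqrt{-3}$ and has absolute value at
most~$3$. The Farey triangulation is simply connected, so there is a map
$\Phi\colon\PP^1(\QQ)\to\ZZ[\omega]$ such that
\begin{equation}\label{E:Phi}
\Phi(w)-\Phi(v)=\zeta(v,w)
\end{equation}
whenever $\det(v,w)=\pm1$. It sends Farey triangles to equilateral triangles of
side~$1$. It sends adjacent triangles to distinct triangles, as
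$c(v+w)\neq c(v-w)$. Any two maps to the plane with these two properties differ
by a unique isometry, and the image of such a map is a whole triangular lattice.

Suppose that $2,3\notin\Sigma$, and let $q\in\Sigma$. By Lemma~\ref{L:surface}
and \eqref{E:cocycle}, equation \eqref{E:Phi} also holds when
$\det(v,w)=\pm q$. Hence $\Phi\circ g$ has the two properties above for
$g=\operatorname{diag}(q,1)$, as well as for all $g\in\mathrm{SL}_2(\ZZ)$. The
group generated by these matrices contains $\mathrm{SL}_2(\ZZ[1/q])$. So the
rule $\Phi\circ g=A_g\circ\Phi$ defines a homomorphism $g\mapsto A_g$ from
$\mathrm{SL}_2(\ZZ[1/q])$ to the isometry group of the plane. Its image is
solvable, so its kernel is not central. Its image is also infinite, being
transitive on the image of $\Phi$. But every non-central normal subgroup of
$\mathrm{SL}_2(\ZZ[1/q])$ has finite index \cite[Chapter~VIII]{Mar}, a
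contradiction.

(2) Let $p\in\Sigma$, and let $v,w$ be independent primitive vectors with
$k=\ord_p\det(v,w)$. If $k>0$, then $w\equiv\lambda(v,w)\,v\pmod{pN}$ for a
unique $\lambda(v,w)\in\FF_p^\times$, and we put $t_p(v,w)=\lambda(v,w)^k$. If
$k=0$, we put $t_p(v,w)=1$. We claim that if $m=xv+yw$ is primitive, with
$x,y\in\QQ^\times$, then
\begin{equation}\label{E:tame}
t_p(v,m)\,t_p(m,w)/t_p(v,w)=\pm\partial_p(x,y).
\end{equation}
The determinants of $(v,m)$ and $(m,w)$ have valuations $k+\ord y$ and
$k+\ord x$. Also $\lambda(v,m)\lambda(m,w)=\lambda(v,w)$ when all three are
defined. By primitivity, the minimum of $0,\ord x,\ord y$ is attained at least
twice. This leaves four cases, in which $j>0$.
\begin{itemize}
\item If $\ord x=\ord y=0$, then the left side of \eqref{E:tame} is $1$.
\item If $\ord x=0$ and $\ord y=j$, then $\lambda(v,m)=x$ and the left side is
$x^j$.
\item If $\ord x=j$ and $\ord y=0$, then $\lambda(m,w)=y^{-1}$ and the left side
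is $y^{-j}$.
\item If $\ord x=\ord y=-j$, then $\lambda(v,w)=-x/y$ and the left side is
$(-x/y)^{-j}$.
\end{itemize}
This proves the claim. Multiply \eqref{E:tame} over the steps of a
$\Sigma$-resolution of the cone of $X_{q,a}$, for which $t_q(e_1,e_2)=-a^{-1}$.
We find an element in the image of $(\partial_p)_p$ with component $\pm a$ at
$q$ and $\pm1$ elsewhere. The finitely many signs can be corrected using the
elements $(-1)\otimes p$.
\end{proof}

\begin{example}\label{E:5}
The minimal resolution of the cone of $X_{5,2}$ has primitive generators
$w_0,\dots,w_3$ with $w_0+w_2=2w_1$ and $w_1+w_3=3w_2$. Under $\Phi$ they form a
path of three unit segments with angles $120^\circ$ and $180^\circ$. Its ends
are at distance $\sqrt7$, so \eqref{E:Phi} fails for $(w_0,w_3)$. Hence every
destackification of $X_{5,2}$ takes a root of order divisible by $2$ or $3$
along one of the curves $C_j$.

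Now consider the same pair over the semi-localization of $\ZZ$ at $2$ and $3$,
and apply this to the geometric generic fiber. The center of that root meets the
preimage of the origin, which is proper over the base. It therefore has points
of both characteristics. So this tame Deligne--Mumford pair cannot be
destackified through Deligne--Mumford stacks.
\end{example}

\appendix
\section{Division chains}\label{A:chains}

In this appendix we construct the integers used in the proof of
Theorem~\ref{T:sufficient}. Changing an exponent by means of moduli for which
the multiplicative orders are coprime is a familiar device from the congruence
subgroup problem and from bounded generation, see \cite{Men,MRS}.

Let $\Sigma$ have upper Dirichlet density greater than $1/2$, and let
$\ell\in\Sigma\cap\{2,3\}$. A set of primes $T$ \emph{generates modulo $m$} if
each class in $(\ZZ/m\ZZ)^\times$ contains $T$-numbers prime to any prescribed
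positive integer.

\begin{lemma}\label{L:generate}
There are a multiple $m_0$ of $6$ and a subset $Q\subset\Sigma$ such that $-1$
is a power of $\ell$ modulo every $Q$-number, and such that the following sets
generate modulo every $m$ prime to $m_0$:
\begin{enumerate}
\item $Q$;
\item $\{q\in\Sigma: q\not\equiv1\bmod\pi\}$, for any odd prime $\pi$;
\item $\{q\in\Sigma: q\equiv3\bmod4,\ (\frac qp)=-1\}$, for any prime $p$
dividing $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K\subset\widehat\ZZ^\times$ be the closed set of elements which, for every
$m$, are congruent modulo $m$ to a prime in $\Sigma$. By Dirichlet's theorem,
its normalized Haar measure satisfies $\mu(K)>1/2$. Let
$C\subset\widehat\ZZ^\times$ be open and closed, that is, a congruence
condition. If the image of $K\cap C$ generates $(\ZZ/m\ZZ)^\times$, then the
primes in $\Sigma$ satisfying $C$ generate modulo~$m$.

Suppose that $\mu(K\cap C)>0$. Approximating the closed set $K\cap C$ from
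outside by unions of residue classes, we find a class $C'\subset C$, modulo some
$m_C$, with $\mu(K\cap C')>\frac34\mu(C')$. For $m$ prime to $m_C$, the image of
$K\cap C$ then contains more than three quarters of $(\ZZ/m\ZZ)^\times$, and so
generates it. If an odd prime $p$ divides $m$, the image contains more than half
of the classes which are non-squares modulo $p$, and these also generate the
group.

We apply this to finitely many conditions $C$, and take $m_0=6\prod m_C$. The
condition $q\equiv3\pmod4$ has measure $1/2$, which gives (3). The condition
$q\not\equiv1\pmod\pi$ has measure $1-\frac1{\pi-1}\ge\frac12$. For all but
finitely many $\pi$, its intersection with $K$ has measure greater than $1/2$,
and then generates modulo every $m$. We include the remaining $\pi$ among our
conditions. This gives~(2).

Finally, $(\frac\ell q)=-1$ is a congruence condition of measure $1/2$. So for
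some $s\ge1$, the condition that $(\frac\ell q)=-1$ and $\ord_2(q-1)=s$ meets
$K$ in positive measure. Let $Q$ be the set of primes in $\Sigma$ satisfying it.
For a $Q$-number $w$, let $h$ be the odd part of $\varphi(w)$. Then
$\ell^{2^{s-1}h}\equiv-1$ modulo each prime power dividing $w$, and hence modulo
$w$.
\end{proof}

\begin{proposition}\label{P:chain}
Let $p\in\Sigma$ be prime to $m_0$, let $d\ge2$, and let $a_2,\dots,a_d$ be
integers prime to $p$. There are pairwise coprime $\Sigma$-numbers
$u_2,\dots,u_{d-1}$, whose product $W$ is prime to $\ell$, and $\Sigma$-numbers
$n_0=p,n_1,\dots,n_k$ prime to $W$, which satisfy \textup{(a)--(c)} in the proof
of Theorem~\ref{T:sufficient}.
\end{proposition}
\begin{proof}
Choose pairwise coprime $Q$-numbers $u_j\equiv a_j\pmod p$ prime to $m_0$. Then
$-1$ is a power of $\ell$ modulo $W$. Put $c=\ord_p(\ell^{p-1}-1)$. As $p$ is
odd, every integer congruent to $1$ modulo $p^c$ is a power of $\ell$ modulo
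$p^t$, for every $t$. For $U$ prime to $p$, let $e(U)$ be the order of $p$ in
$(\ZZ/U\ZZ)^\times/\{\pm1\}$.

We first find $\Sigma$-numbers $U_1,\dots,U_r$ prime to $m_0$ such that
\[
U_j\equiv(-1)^{j-1}a_d\pmod{p^c},\qquad U_j\equiv1\pmod W,\qquad
\gcd\nolimits_j e(U_j)=1 .
\]
Choose $U_1$ by Lemma~\ref{L:generate}~(1), and let $\pi_2,\dots,\pi_r$ be the
prime factors of $e(U_1)$. If $\pi_j$ is odd, choose $U_j$ prime to $\pi_j$ and
with all prime factors in the set (2) for $\pi_j$. Then $\pi_j$ does not divide
$\varphi(U_j)$. If $\pi_j=2$, choose $U_j$ with all prime factors $q$ in the set
(3). By quadratic reciprocity, $\varepsilon=(\frac pq)$ is the same for all
these $q$. So $\varepsilon p$ is a square modulo each $q$, and has odd order
modulo $U_j$. In both cases $\pi_j$ does not divide $e(U_j)$.

Write $1=\sum x_je(U_j)$ with $x_2,\dots,x_r\ge0$, and put
$t_j=\sum_{i>j}x_ie(U_i)$. Then $t_0=1$, $t_r=0$, all $t_j$ are non-negative,
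and $p^{t_j}\equiv\pm p^{t_{j-1}}\pmod{U_j}$. According to whether this sign is
negative or positive, join $p^{t_{j-1}}$ to $p^{t_j}$ by the sequence
\[
p^{t_{j-1}},\ U_j,\ p^{t_j}\qquad\text{or}\qquad
p^{t_{j-1}},\ U_j,\ w_j,\ U_j,\ p^{t_j}.
\]
Here $w_j$ is a $Q$-number prime to $\ell W$ with
$w_j\equiv-p^{t_{j-1}}\pmod{U_j}$. Together these form a sequence
$n_0=p,\,n_1=U_1,\dots,n_k=1$ of $\Sigma$-numbers prime to $\ell W$. Its terms
of odd index are congruent to $1$ modulo $W$.

For $0<i<k$, the ratio $-n_{i-1}/n_{i+1}$ is a power of $\ell$ modulo $n_i$. For
$n_i=U_j$ this holds by construction. For $n_i=w_j$ it holds because $-1$ is a
power of $\ell$ modulo $w_j$. For $n_i=p^{t_j}$ it holds because
$-U_j\equiv U_{j+1}\pmod{p^c}$. Multiplying $n_2,\dots,n_k$ successively by
suitable powers of $\ell$, we obtain (b) without affecting (a) and (c).
\end{proof}

\end{document}
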